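\documentclass[aps,pra,reprint,amssymb,amsmath]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Extended and localized magnons in amorphous quantum magnets beyond spin-wave theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amorphous quantum magnets can be assembled atom by atom in Rydberg arrays, and spin-wave numerics suggest that their excitations can be either localized or delocalized. In this article, we prove that both behaviors occur in the interacting spin-$\frac12$ Ising ferromagnet with untruncated $1/r^6$ couplings and a weak transverse field $h$, with bounds that are uniform in the number of atoms $N$. We first reduce the low-lying many-body spectrum, without approximation, to a quasilocal Dyson matrix. We then show that any amorphous layout can be modified on an arbitrarily small fraction of its atoms so that its $\mu$-th excitation has an inverse participation ratio $O(\mu/N)$, which makes the lowest ones fully extended. Local detunings achieve the same without moving any atom. Finally, we prove that independent atomic displacements of size $\sigma$ localize the excitations below the two-particle threshold in any layout, provided that $h\le c\sigma$, or $h^2\le c\sigma$ for an isolated magnon band. No random potential is needed.
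\end{abstract}

\maketitle

\section{Introduction}
Whether a wave can travel through a solid without translational symmetry is a basic question of condensed matter physics~\cite{anderson}. Rydberg atoms in optical tweezers~\cite{browaeys} allow one to ask it for interacting spins, in samples whose geometry is programmed atom by atom. Juli\`a-Farr\'e, Vovrosh, and Dauphin~\cite{source} proposed to use this freedom to build amorphous quantum magnets. For ferromagnetic Ising couplings, they diagonalized the linear spin wave theory (LSWT) of samples with up to $N=1000$ atoms. They found localized modes at weak transverse field and, at larger fields, modes whose inverse participation ratio (IPR) approaches the $N^{-1}$ law of extended states. Localization of spin waves by positional noise had been seen earlier on the square lattice~\cite{menu}. Later work on amorphous arrays has turned to the antiferromagnetic ground state~\cite{brodoloni}.

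The evidence on the excitations has two gaps. First, LSWT replaces the spins by free bosons, which is uncontrolled for spin $\frac12$. We will see that it misses the magnon hopping amplitude already at leading order in the field. Second, finite samples cannot distinguish extended states from states with a large localization length. This is a serious concern in two dimensions, where the Anderson model with a uniformly distributed potential was recently proved to have pure point spectrum at every disorder strength~\cite{openai}.

Existing theorems do not close these gaps. For a single particle, localization is known for power-law hopping with an independent random potential~\cite{am,shi}, for nonmonotone potentials with exponentially decaying correlations~\cite{krueger}, and for randomly displaced short-range scatterers~\cite{klns}. Many-body results include free oscillators~\cite{ass}, XXZ chains with a conserved magnetization~\cite{xxz}, and chains in strong random fields under an assumption on level statistics~\cite{imbrie}. For weakly perturbed spin systems, Datta and Kennedy~\cite{dk} constructed exact quasiparticles from the Kirkwood--Thomas expansion~\cite{kt}, using translation invariance. An amorphous magnet has neither a conserved magnon number nor translation invariance. Moreover, its only disorder is geometric, and every displacement changes all the couplings of an atom, with both signs and with power-law tails.

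In this article, we treat the full interacting model at weak field. We prove that amorphous magnets can be tuned to have fully extended magnons (Theorem~\ref{th:ext}), and that positional noise localizes the low-lying excitations of every layout (Theorem~\ref{th:loc}). In particular, a weak field does not by itself imply localization. The first result makes the exact magnon problem a graph Laplacian, so that its lowest modes escape localization as long-wavelength phonons do~\cite{john}. It is similar in spirit to the tuned correlations of the random dimer model~\cite{dimer}. The second rests on a Wegner estimate obtained by dilating the array, and on a multiscale analysis~\cite{msa} arranged to work at the physical exponent $6$. Neither uses numerical input.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:dyson} introduces the Dyson matrix that replaces LSWT. Sections~\ref{sec:ext} and~\ref{sec:loc} contain the two theorems and their proofs. Section~\ref{sec:exp} relates them to experiments, and Section~\ref{sec:concl} gives our conclusions. Three Appendices prove the technical inputs.

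\section{Model}\label{sec:model}
A \emph{layout} is an infinite set of points $\mathbf x_i\in\mathbb R^2$ with mutual distances at least $1$, such that every disc of radius $R_0$ contains one of them. This includes amorphous solids of any coordination number. The atoms sit at $\mathbf r_i=\mathbf x_i+\mathbf u_i$, with $|\mathbf u_i|\le\sigma\le\sigma_0\le\frac14$. We choose a set $\Lambda$ of $N$ atoms that fits in a square of area $O(N)$, and freeze all other spins at $S^z=\frac12$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{i<j}J_{ij}S^z_iS^z_j-h\sum_{i\in\Lambda}S^x_i,\quad J_{ij}=\frac1{|\mathbf r_i-\mathbf r_j|^{6}},
\end{equation}
where pairs of frozen spins are omitted. Lengths of bonds and diameters of sets always refer to the points $\mathbf x_i$.

A \emph{droplet} is a nonempty set $X\subset\Lambda$ of flipped spins. At $h=0$ it costs
\begin{equation}
\eps(X)=\frac12\sum_{b\in\partial X}J_b ,
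\end{equation}
where $\partial X$ is the set of bonds with exactly one end in $X$. We fix energies $0<E_c<E_+$ and a family $\D$ of droplets of diameter at most $D$, such that
\begin{equation}\label{eq:D}
\eps(X)\ge E_+\quad\text{for all }X\notin\D
\end{equation}
and all displacements of size at most $\sigma_0$. We study the excitations with energy up to $E_c$.

Let $\eps_*$ be the infimum of $\eps(X)$ over all finite nonempty sets and all such displacements. Appendix~\ref{app:drop} shows that $\eps_*>0$, and that Eq.~\eqref{eq:D} can be arranged for every $E_c$ below the two-particle threshold $2\eps_*$. Thus no isolated band is assumed, and $\D$ may contain bound states of several flips, which LSWT omits. We set
\begin{equation}
\lambda=\begin{cases}h^2&\text{if $\D$ contains only single sites,}\\ h&\text{otherwise.}\end{cases}
\end{equation}
Each $X\in\D$ is assigned the position $\mathbf x_X$ of one of its sites. The positive constants $c$ and $C$ may change from line to line. They depend on the fixed parameters, such as $R_0$, $D$, $E_c$, and $E_+$, but never on $N$, $h$, or $\sigma$.

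Let $|0\rangle$ be the ground state, and let $|\mu\rangle$, $\mu\ge1$, be real orthonormal eigenstates with excitation energies $\omega_1\le\omega_2\le\dots$. With $\tau_X=\prod_{i\in X}2S^x_i$, we define the wave function and the IPR of an excitation by
\begin{equation}
\varphi_\mu(X)=\langle0|\tau_X|\mu\rangle,\qquad I_\mu=\frac{\sum_{X\in\D}\varphi_\mu(X)^4}{\|\varphi_\mu\|^4},
\end{equation}
where $\|\cdot\|$ is the norm of $\ell^2(\D)$. These are exact many-body matrix elements.

\section{Exact Dyson matrix}\label{sec:dyson}
Our main tool is the inverse of the Green's function
\begin{equation}\label{eq:G}
G(\omega)=\sum_{\mu\ge1}\frac{\varphi_\mu\varphi_\mu^T}{\omega_\mu-\omega},
\end{equation}
a matrix indexed by $\D$. We need it for slightly more general couplings. Write $\|J\|=\sup_i\sum_j|J_{ij}|$. We call nonnegative couplings \emph{admissible} if $\|J\|\le C$, $\eps(X)\ge c$ for every droplet, and $\eps(X)\ge(E_c+E_+)/2$ for $X\notin\D$. They form a convex set. By Appendix~\ref{app:drop}, it contains the physical couplings and their truncations $J^{[r]}$ to bonds of length at most $r$, for all $r\ge r_0$. A longitudinal field $-\gamma_iS^z_i$ with $\gamma_i\ge0$ counts as a bond of zero length and strength $2\gamma_i$ to a frozen spin.

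Let $\|\cdot\|_1$ be the largest absolute column sum of a matrix. For symmetric matrices, it bounds the operator norm.

\begin{proposition}\label{prop}
For $h\le c$, admissible $J$, and $0\le\omega\le E_c$, the ground state is unique, and $F(\omega)=G(\omega)^{-1}$ extends through the poles of $G$ to a real symmetric matrix
\begin{equation}\label{eq:F}
F(\omega)=\operatorname{diag}[\eps(X)-\omega]+\sum_{k\ge1}h^kF_k(\omega,J)
\end{equation}
with the following properties.

(a) $F_k$, its first two $\omega$-derivatives, and its derivative in any direction $\delta J$ with $\|\delta J\|\le1$ have norm $\|\cdot\|_1\le C^k$. Odd orders vanish if $\D$ contains only single sites.

(b) If $J$ has range $r\ge r_0$, then $F_k(X,Y)=0$ for $|\mathbf x_X-\mathbf x_Y|>Ckr$, and row $X$ of $F_k$ depends only on the bonds within $Ckr$ of $\mathbf x_X$.

(c) The $\varphi_\mu$ with $\omega_\mu=\omega$ form a basis of the kernel of $F(\omega)$, and they satisfy $\|\varphi_\mu\|^2=1+O(\lambda)$. For every matrix $T$,
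\begin{equation}\label{eq:bessel}
\sum_{\mu\ge1}\|T\varphi_\mu\|^2\le C\operatorname{Tr}T^\dagger T .
\end{equation}

(d) If $\D$ contains only single sites, all with $\eps(\{i\})=\omega+O(h^2)$, then for $i\ne j$
\begin{equation}\label{eq:hop}
F_{ij}=-\frac{h^2}{4}\frac{J_{ij}}{\omega(\omega-J_{ij})}+Z_{ij},\qquad\|Z\|_1\le Ch^4 .
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:dyson}. Note that the LSWT of Ref.~\cite{source} gives the hopping $-h^2J_{ij}/4\omega^2$ at this order. For $z$ equal nearest-neighbor bonds, the exact amplitude~\eqref{eq:hop} is larger by the factor $z/(z-2)$.

We will use two consequences. First, $F'=\partial_\omega F=-1+O(\lambda)$ and $F(0)>0$. For small $h$, the ordered eigenvalues of $F(\omega)$ therefore decrease with slope between $-2$ and $-\frac12$, and $\omega_\mu$ is the zero of the $\mu$-th one. In particular, at most $|\D|\le CN$ excitations lie below $E_c$, and $\omega_\mu$ is within $C\lambda$ of the $\mu$-th classical energy in $\D$.

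Second, $F$ has strictly local approximations. For large $L$, keep the orders $k\le k_L=\lceil4\log_2L\rceil$ in Eq.~\eqref{eq:F} and evaluate them at $J^{[r]}$, with $r=L/(Ck_L)$. In the first term, evaluate the bonds longer than $L/2$ at $\mathbf u=0$. The resulting symmetric matrix $F^L$ has range $L$, and its row $X$ depends only on the $\mathbf u_i$ with $|\mathbf x_i-\mathbf x_X|\le L$. It also satisfies $\partial_\omega F^L=-1+O(\lambda)$. Since $\|J-J^{[r]}\|\le Cr^{-4}$, property (a) gives
\begin{equation}\label{eq:trunc}
\begin{split}
\|F-F^L\|_1&\le C\lambda(\log L)^4L^{-4}+C\sigma L^{-5}\\
&\le\tfrac12(\lambda+\sigma)L^{-s},\qquad s=3.99 .
\end{split}
\end{equation}

\section{Extended magnons in tuned amorphous arrays}\label{sec:ext}
We begin without noise, $\sigma=\sigma_0=0$, and consider two ways of tuning a given layout. In the \emph{geometric} scheme, we remove some atoms and insert others. The Hamiltonian is exactly Eq.~\eqref{eq:H}, and $\D$ consists of the inserted atoms. In the \emph{detuning} scheme, we leave the layout intact and add bounded longitudinal fields $-\sum_i\gamma_iS^z_i$. Then $\D$ consists of all the atoms of $\Lambda$.

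\begin{theorem}\label{th:ext}
Take any layout, and let $\Lambda$ fill a large square. For either scheme and every $0<h\le c$, there is a tuning such that $|\D|\ge cN$, the wave function $\varphi_1$ is exactly constant on $\D$, and
\begin{equation}
\omega_\mu-\omega_1\le Ch^2\frac\mu N,\qquad I_\mu\le C\frac\mu N
\end{equation}
for $1\le\mu\le|\D|$. In the geometric scheme, the fraction of atoms that are removed or inserted can be made arbitrarily small, with constants that depend on this fraction.
\end{theorem}

Any fixed number of modes thus obeys the $N^{-1}$ law, and the lowest $o(N)$ modes have vanishing IPR.

\subsection{Balancing the dressed energies}
We first find an energy $E_*$ and parameters $\xi_i\in[0,1]$, $i\in\D$, with two properties. The energy $\eps(\{i\})$ stays in $[0.9E_*,1.11E_*]$, is at most $0.91E_*$ when $\xi_i=0$, and is at least $1.1E_*$ when $\xi_i=1$. All droplets outside $\D$ cost at least $E_+=1.4E_*$. We then take $E_c=1.2E_*$.

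In the detuning scheme, let $E_*$ be five times the largest single-flip energy. Let $\gamma_i$ vary with $\xi_i$ so that the single-flip energy, field included, runs from $0.9E_*$ to $1.1E_*$. Then $\gamma_i\ge0.7E_*$, and two or more flips cost at least $1.4E_*$.

In the geometric scheme, divide the plane into squares of side $3R_0$, and set $E_*=\frac14(7R_0)^{-6}$. Choose void centers with mutual distances at least $d$, such that every disc of radius $2d$ contains one. They can themselves be arranged amorphously. Around each center, empty a block of $n_v\times n_v$ squares, with $n_vR_0\ll d$. The remaining \emph{host} atoms are connected through bonds shorter than $7R_0$. Hence every droplet that contains a host atom costs at least $2E_*$.

Insert one \emph{guest} atom in each void, and include it in $\Lambda$ if the center lies in the square. At the center, the host atoms contribute less than $0.9E_*$ to its flip energy, once $n_v$ is a large enough constant. This contribution diverges as the guest moves straight toward the nearest host atom. We let $\xi_i$ parametrize a segment of this path on which it stays in $[0.9E_*,1.1E_*]$ and runs from one end of this interval to the other. Since $2.2E_*<1$, the guest keeps a distance greater than $1$ from all host atoms. Two or more guests cost at least $1.8E_*$. For large $d$, the other guests add less than $0.01E_*$ to each flip energy, and the modified fraction is $O(d^{-2})$.

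In both schemes, Proposition~\ref{prop} holds uniformly in $\xi$, and the row sums
\begin{equation}
\sum_{j\in\D}F_{ij}(E_*)=\eps(\{i\})-E_*+O(h^2)
\end{equation}
are continuous in $\xi$. For small $h$, the $i$-th one is negative on the face $\xi_i=0$ and positive on the face $\xi_i=1$. By the Poincar\'e--Miranda theorem~\cite{miranda}, a continuous map of a cube with this sign pattern has a zero. We fix such a zero. Then
\begin{equation}\label{eq:lap}
f^TF(E_*)f=\sum_{i<j}(-F_{ij})(f_i-f_j)^2 ,
\end{equation}
and $\eps(\{i\})=E_*+O(h^2)$, so that Eq.~\eqref{eq:hop} applies.

\subsection{Inverse participation ratio}
Divide the square into $n\times n$ cells of bounded size, each containing between $1$ and $C$ sites of $\D$. Guests are assigned to cells through their void centers. Then $cN\le n^2\le|\D|\le N$. Let $\En(f)$ be the sum of $(f_i-f_j)^2$ over pairs in equal or adjacent cells. We claim that
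\begin{equation}\label{eq:form}
ch^2\En(f)\le f^TF(E_*)f\le Ch^2\En(f).
\end{equation}

The leading conductances in Eq.~\eqref{eq:hop} lie between $ch^2J_{ij}$ and $Ch^2J_{ij}$, so they contribute at least $ch^2\En(f)$. For the remainder, Eqs.~\eqref{eq:hop} and~\eqref{eq:trunc} bound the sum of $|Z_{ij}|$ over $|\mathbf x_j-\mathbf x_i|\ge L$ by $C\min(h^4,h^2L^{-7/2})$. Join each pair at a distance in $[L,2L)$ by at most $CL$ steps through adjacent cells, and apply the Cauchy--Schwarz inequality. A given step is used by at most $CL^2$ starting points $i$. Summing over dyadic $L$,
\begin{equation*}
\sum_{i<j}|Z_{ij}|(f_i-f_j)^2\le C\En(f)\sum_LL^3\min(h^4,h^2L^{-7/2}),
\end{equation*}
which is at most $Ch^{16/7}\En(f)$. The same argument bounds the leading part by $Ch^2\En(f)$. This proves Eq.~\eqref{eq:form} for small $h$.

Thus $F(E_*)\ge0$, and its kernel consists of the constants. It follows that $\omega_1=E_*$ and that $\varphi_1$ is constant. For $\mu\le n^2$, we use the lowest $\mu$ cosine modes of the $n\times n$ grid as trial vectors. They show that the $\mu$-th eigenvalue of $F(E_*)$ is at most $Ch^2\mu/N$. For $\mu>n^2$, this follows from $\En(f)\le C\|f\|^2$. Hence $\omega_\mu-E_*\le Ch^2\mu/N$. Since $F(\omega_\mu)\varphi_\mu=0$ and $\|F'\|\le2$, Eq.~\eqref{eq:form} gives
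\begin{equation}\label{eq:grad}
\En(\varphi_\mu)\le C\frac\mu N\|\varphi_\mu\|^2 .
\end{equation}

Finally, we use the discrete Ladyzhenskaya inequality
\begin{equation}\label{eq:lady}
\sum_if_i^4\le C\|f\|^2\left[\En(f)+\|f\|^2/n^2\right].
\end{equation}
To check it for one site per cell, bound $f_i^2$ by the mean of $f^2$ along its row plus the total variation of $f^2$ along that row. Do the same for its column, multiply the two bounds, and sum over $i$. The result is at most $[\|f\|^2/n+C\|f\|\En(f)^{1/2}]^2$. Further sites in a cell add at most a constant factor and a term $C\|f\|^2\En(f)$. Equations~\eqref{eq:grad} and~\eqref{eq:lady} give $I_\mu\le C\mu/N$, which completes the proof of Theorem~\ref{th:ext}.

\section{Localization by positional noise}\label{sec:loc}
We now return to Eq.~\eqref{eq:H} on an arbitrary layout, and let the displacements be random. The vectors $\mathbf u_i/\sigma$ are independent, with a fixed density $\varrho$ that is supported in the unit disc and satisfies $\sqrt\varrho\in C^1(\mathbb R^2)$. We measure localization by the weight that lies outside the best disc of radius $R$,
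\begin{equation}
t_\mu(R)=\min_{\mathbf y}\sum_{|\mathbf x_X-\mathbf y|>R}\varphi_\mu(X)^2 .
\end{equation}

\begin{theorem}\label{th:loc}
There is $c_0>0$ such that, whenever $\lambda\le c_0\sigma$, the following holds for all $N$.

(i) For all $R\ge1$,
\begin{equation}\label{eq:loc}
\frac1N\,\Ex\sum_{\omega_\mu\le E_c}t_\mu(R)\le C\left(R^{-1/25}+\frac1{\sigma R}\right).
\end{equation}

(ii) With probability at least $1-C/(\sigma N)$, every excitation with $\omega_\mu\le E_c$ has $I_\mu\ge cN^{-100/101}$.
\end{theorem}

If $t_\mu(R)\le\frac14$, then $I_\mu\ge c/R^2$. By (i), the expected number per atom of modes with $I_\mu<\delta$ therefore tends to zero with $\delta$, uniformly in $N$. By (ii), not even one mode follows the $N^{-1}$ law. The theorem applies in particular to the geometrically tuned arrays of Theorem~\ref{th:ext}, for small $\sigma_0$. Their extended magnons are destroyed by noise of size $h^2/c_0$.

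\subsection{Multiscale analysis at fixed frequency}
Set $a=1/25$, $\beta=3.9$, and $A^L=F^L/\sigma$. For $\lambda\le\sigma$ and large $L$, we have $\|A^L-F/\sigma\|\le L^{-s}$. The off-diagonal part of $A^L$ has norm at most $C\lambda/\sigma$. Let $B(\mathbf y,R)$ be the set of droplets of $\D$ with $|\mathbf x_X-\mathbf y|\le R$, and let $\|\cdot\|_{\mathbf y,R}$ be the norm on it. A subscript $B$ on a matrix or a norm denotes restriction to $B$.

\begin{lemma}[Wegner estimate]\label{lem:weg}
Let $R$ be large, $B=B(\mathbf y,R)$, and $\eta\le R^{-2}/4$. The probability that $F_B(\omega)/\sigma$ has an eigenvalue in $[-\eta,\eta]$ is at most $C\eta R^{27/7}$.
\end{lemma}

The proof is given in Appendix~\ref{app:weg}. It is essential that $27/7$ is smaller than the exponent $4$ of the tails in Eq.~\eqref{eq:trunc}. Our exponents satisfy $\beta-27/7>a$ and $s-\beta>2a$.

We call a point $\mathbf y$ \emph{good} at scale $L$ and frequency $\omega$ if, for all complex vectors $\varphi$,
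\begin{equation}\label{eq:good}
\|\varphi\|_{\mathbf y,L}\le L^\beta\|A^L(\omega)\varphi\|_{\mathbf y,2L}+L^{-a}\|\varphi\|_{\mathbf y,3L},
\end{equation}
and \emph{bad} otherwise. This event depends only on the atoms within $3L$ of $\mathbf y$. With $w=1200$, a circle is a \emph{good ring} if all points of the grid $L\mathbb Z^2$ within $wL$ of it are good. Good annuli play a similar role in Ref.~\cite{gk}. Below, $L$ always exceeds a large constant.

\begin{lemma}\label{lem:ring}
Let $T=A^L(\omega)-i\eta$, with $0\le\eta\le L^{-\beta-a}$. Let $B_0\subset B$ be discs concentric with a good ring, whose $(w+3)L$-neighborhood lies between their boundaries. Let $\chi$ project on the droplets inside the ring. If $\|T_B^{-1}\|\le L^5$, then for all $\varphi$
\begin{equation}\label{eq:ring}
\|\varphi\|_{B_0}\le\|T_B^{-1}\chi T\varphi\|+CL^{-5}\|\varphi\|_B .
\end{equation}
\end{lemma}

\begin{proof}
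Let $v$ be supported in $B_0$, and extend $\psi=(T_B^\dagger)^{-1}v$ by zero. Then $A^L\psi=-i\eta\psi$ on $B\setminus B_0$. Equation~\eqref{eq:good} gives $\|\psi\|_{\mathbf y',L}\le2L^{-a}\|\psi\|_{\mathbf y',3L}$ at every grid point $\mathbf y'$ of the ring. Let $\|\psi\|_{(j)}$ be the norm within $jL$ of the circle. Summing squares gives $\|\psi\|_{(j)}\le CL^{-a}\|\psi\|_{(j+4)}$ for $j<w$. After $w/4=300$ steps, $\|\psi\|_{(1)}\le L^{-10}\|\psi\|\le L^{-5}\|v\|$. Now
\begin{equation*}
\langle v,\varphi\rangle=\langle\psi,T\chi\varphi\rangle=\langle v,T_B^{-1}\chi T\varphi\rangle+\langle\psi,[T,\chi]\varphi\rangle .
\end{equation*}
The commutator has norm at most $C$ and is supported within $L$ of the circle. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:msa}
Let $\kappa=7w$ and $L_n=\kappa^nL_0$. If $L_0$ is large and $c_0$ is small, each point is bad at scale $L_n$ with probability at most $L_n^{-a}$, for all $n\ge0$ and $0\le\omega\le E_c$.
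\end{lemma}

\begin{proof}
Let $L=L_0$ and $B=B(\mathbf y,L)$. By Lemma~\ref{lem:weg} and Eq.~\eqref{eq:trunc}, $\|(A^L_B)^{-1}\|\le L^\beta$ except with probability $CL^{27/7-\beta}\le L^{-a}$. In that case
\begin{equation*}
\|\varphi\|_B\le L^\beta\left(\|A^L\varphi\|_B+Cc_0\|\varphi\|_{\mathbf y,2L}\right),
\end{equation*}
so $\mathbf y$ is good once $Cc_0\le L_0^{-\beta-a}$.

Now assume the claim at scale $L$, and let $L'=\kappa L$. The rings around $\mathbf y$ of radii $4L'/3$ and $5L'/3$ depend on disjoint sets of atoms. Each contains at most $C$ grid points. Both fail to be good with probability at most $(CL^{-a})^2\le\frac12L'^{-a}$. With $B=B(\mathbf y,2L')$, Lemma~\ref{lem:weg} gives $\|(A^L_B)^{-1}\|\le L'^\beta$ except with probability $\frac12L'^{-a}$. Outside these two events, we apply Lemma~\ref{lem:ring} with $\eta=0$ and replace $A^L$ by $A^{L'}$:
\begin{equation*}
\begin{split}
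\|\varphi\|_{\mathbf y,L'}\le{}&L'^\beta\|A^{L'}\varphi\|_{\mathbf y,2L'}\\
&+(2L'^\beta L^{-s}+CL^{-5})\|\varphi\|_{\mathbf y,3L'} .
\end{split}
\end{equation*}
The last coefficient is at most $L'^{-a}$, so $\mathbf y$ is good.
\end{proof}

\subsection{From fixed frequencies to eigenstates}
Fix $L=L_n$ and $\eta=L^{-\beta-a}$, and consider the frequencies $\omega^{(m)}=m\sigma\eta$ in $[0,E_c]$. There are at most $CL^4/\sigma$ of them. Assign to each excitation with $\omega_\mu\le E_c$ the largest $\omega^{(m)}\le\omega_\mu$. For this excitation, the words good and bad refer to that frequency. Expanding $F(\omega_\mu)\varphi_\mu=0$ around $\omega^{(m)}$ gives
\begin{equation}\label{eq:quasi}
A^L(\omega^{(m)})\varphi_\mu=\theta_\mu F'(\omega^{(m)})\varphi_\mu+e_\mu ,
\end{equation}
with $|\theta_\mu|\le\eta$ and $\|e_\mu\|\le CL^{-s}$. The right-hand side has norm at most $C\eta$. Squaring Eq.~\eqref{eq:good} and summing over the good points of $L\mathbb Z^2$, we obtain
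\begin{equation}\label{eq:goodweight}
\sum_{\mathbf y\ \rm good}\|\varphi_\mu\|_{\mathbf y,L}^2\le CL^{-2a}.
\end{equation}

\emph{Proof of (ii).} We may assume that $N$ is large. Choose the scale with $N\le L^{2+a/2}\le CN$. At most $CL^{a/2}$ grid points lie within $L$ of a droplet. At a given frequency, the probability that $400$ of them are bad, with mutual distances above $6L$, is at most $(CL^{-a/2})^{400}\le L^{-7}$. The probability that this happens at some $\omega^{(m)}$ is at most $C/(\sigma L^3)\le C/(\sigma N)$. Otherwise, Eq.~\eqref{eq:goodweight} shows that every $\varphi_\mu$ has half of its weight on at most $CL^2$ droplets. Hence $I_\mu\ge cL^{-2}\ge cN^{-100/101}$.

\emph{Proof of (i).} Let $q=150$ and $K=(4q+3)w$. We call a grid point $\mathbf y$ \emph{crowded} at a given frequency if some bad grid point lies at a distance between $KL$ and $2\kappa KL$ from it. This has probability at most $CL^{-a}$. We claim that
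\begin{equation}\label{eq:crowd}
\Ex\sum_{\omega_\mu\le E_c}\ \sum_{\mathbf y\ \rm crowded}\|\varphi_\mu\|^2_{\mathbf y,L}\le CN\left(L^{-a}+\frac1{\sigma L}\right).
\end{equation}

Let $B_{\mathbf y}=B(\mathbf y,(4q+2)wL)$, so that $\sum_{\mathbf y}|B_{\mathbf y}|\le CN$. The rings around $\mathbf y$ of radii $4jwL$, $1\le j\le q$, are independent. At a given $\omega^{(m)}$, none of them is good with probability at most $(CL^{-a})^q\le L^{-5}$. In this event we use Eq.~\eqref{eq:bessel}, which gives $\sum_\mu\|\varphi_\mu\|^2_{\mathbf y,L}\le C|B_{\mathbf y}|$. Summed over $m$ and $\mathbf y$, these events contribute at most $CN/(\sigma L)$.

If some ring is good, we apply Lemma~\ref{lem:ring} with $T=A^L(\omega^{(m)})-i\eta$, whose restriction to $B_{\mathbf y}$ has an inverse of norm at most $1/\eta$. We insert Eq.~\eqref{eq:quasi}, square, and sum over the $\mu$ assigned to $m$. By Eq.~\eqref{eq:bessel},
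\begin{equation}\label{eq:window}
\begin{split}
\sum_\mu\|\varphi_\mu\|^2_{\mathbf y,L}\le{}&C\nu_{\mathbf y}(m)+C\eta^{-2}\sum_\mu\|e_\mu\|^2_{B_{\mathbf y}}\\
&+CL^{-10}\sum_\mu\|\varphi_\mu\|^2_{B_{\mathbf y}} ,
\end{split}
\end{equation}
where
\begin{equation*}
\nu_{\mathbf y}(m)=\operatorname{Tr}\frac{\eta^2}{A^L_{B_{\mathbf y}}(\omega^{(m)})^2+\eta^2}.
\end{equation*}
Summed over $m$ and $\mathbf y$, the last two terms of Eq.~\eqref{eq:window} are at most $CN(L^{-2(s-\beta-a)}+L^{-10})\le CNL^{-a}$.

Each ordered eigenvalue of $A^L_{B_{\mathbf y}}$ drops by at least $\eta/2$ from $m$ to $m+1$. Hence $\sum_m\nu_{\mathbf y}(m)\le C|B_{\mathbf y}|$. Moreover, $\nu_{\mathbf y}(m)$ and the event that $\mathbf y$ is crowded at $\omega^{(m)}$ depend on disjoint sets of atoms. The first term therefore contributes at most $CNL^{-a}$ in expectation. This proves Eq.~\eqref{eq:crowd}.

To conclude, fix $\mu$ and $n_0$. Discard every droplet that, for some $n\ge n_0$, lies within $L_n$ of a good or crowded point of $L_n\mathbb Z^2$. Suppose that two remaining droplets are at a distance in $[(K+2)L_n,(K+2)L_{n+1})$, with $n\ge n_0$. Choose a grid point within $L_n$ of each. The second point is bad, so the first is crowded, which is a contradiction. All remaining droplets thus lie in one disc of radius $(K+2)L_{n_0}$. The discarded weight is bounded by summing Eqs.~\eqref{eq:goodweight} and~\eqref{eq:crowd} over $n\ge n_0$. This gives Eq.~\eqref{eq:loc} for $R\ge(K+2)L_0$, and smaller $R$ are covered by increasing $C$. The proof of Theorem~\ref{th:loc} is complete.

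\section{Consequences for quantum simulation}\label{sec:exp}
Up to an overall sign and a global spin flip, Eq.~\eqref{eq:H} is the Rydberg Hamiltonian proposed in Ref.~\cite{source}. The frozen spins need no additional atoms. An empty site acts as an atom that stays in its ground state, so it is enough to give each atom the detuning that it would have in the infinite array. The parameters of Theorem~\ref{th:ext} are tweezer positions or these same detunings.

The amplitudes $\varphi_\mu(\{i\})/2$ are the matrix elements that enter the dynamical structure factor $S^{xx}$. In a tuned array, the lowest magnon therefore produces an infinitely sharp line at zero momentum, whose weight per atom does not decay with $N$. Theorem~\ref{th:loc} sets a necessary precision for the geometric scheme. The position errors must be kept below a constant times $h^2$ if this magnon is to remain extended in large samples.

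\section{Conclusion and Outlook}\label{sec:concl}
We have replaced the spin-wave analysis of amorphous ferromagnets by exact statements about the interacting model with all its van der Waals tails. Amorphous geometry is compatible with fully extended magnons at arbitrarily weak field, once the dressed local energies are balanced. Positional noise, on the other hand, localizes the excitations below the two-particle threshold in every layout. For an isolated magnon band, this holds up to fields of order $\sqrt\sigma$.

Our results have three limitations. They require a weak field, and we have not estimated the constants. They therefore do not decide whether the mid-band modes seen at $h\sim J$ in Ref.~\cite{source} are truly extended. The modes that we prove to be fully extended lie at the band edge and are a vanishing fraction of the spectrum. Finally, the exponents in Theorem~\ref{th:loc} are not optimized, and its first part controls an average over modes. It would be interesting to combine the Dyson matrix with the weak-disorder result of Ref.~\cite{openai}, and to find an analog of it for the frustrated antiferromagnet.

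\appendix
\section{Droplet energies}\label{app:drop}
Let $\eps^{[r]}$ be the flip energy for the couplings $J^{[r]}$. Divide the plane into squares of side $3R_0$, each of which contains between $1$ and $C$ sites. A finite set $X$ meets at least $c|X|^{1/2}$ rows of squares, or as many columns. In each such row, the square to the right of the last one that meets $X$ contains a site outside $X$. This gives a bond of $\partial X$ shorter than $7R_0$, and columns are treated in the same way. Hence
\begin{equation}\label{eq:iso}
\eps^{[r]}(X)\ge c|X|^{1/2}\qquad(r\ge7R_0),
\end{equation}
and in particular $\eps_*>0$.

By Eq.~\eqref{eq:iso}, sets with more than some fixed number $n$ of sites have $\eps^{[r]}\ge E_+$. For smaller sets, $\eps-\eps^{[r]}\le Cnr^{-4}$. Thus Eq.~\eqref{eq:D} implies that $J^{[r]}$ is admissible for large $r$.

Now let $E_c<E_+<2\eps_*$. A set with at most $n$ sites and diameter above $nd$ splits into two parts at a distance greater than $d$. It costs at least $2\eps_*-Cn^2d^{-6}$, which exceeds $E_+$ for large $d$. Equation~\eqref{eq:D} then holds when $\D$ is the family of all droplets of diameter at most $D=nd$.

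\section{Construction of the Dyson matrix}\label{app:dyson}
\subsection{Ground state}
Following Refs.~\cite{kt,dk}, we represent states as functions of the eigenvalues $\tau_i=\pm1$ of $2S^x_i$. Then $2S^z_i$ flips $\tau_i$, and $\tau_X=\prod_{i\in X}\tau_i$. For $f=\sum_Xf(X)\tau_X$, with the empty set included, define
\begin{equation*}
|f|=\sum_X|f(X)|,\qquad f_b=\sum_{X:\,b\in\partial X}f(X)\tau_X .
\end{equation*}
The norm is submultiplicative. The function $f_b$ is the part of $f$ that is odd under the flip $\Theta_b$ of the ends of $b$ that lie in $\Lambda$. Up to a constant, $H=H_0-\frac h2\sum_i\tau_i$, where $H_0f=\frac12\sum_bJ_bf_b$ and $H_0\tau_X=\eps(X)\tau_X$. We define $H_0^{-1}$ to be zero on constants.

Since $\Theta_be^g=e^ge^{-2g_b}$, the function $\psi=e^g$ is an eigenvector of $H$ if
\begin{equation}\label{eq:KT}
g=H_0^{-1}\Big[\frac h2\sum_i\tau_i+\sum_b\frac{J_b}4\big(e^{-2g_b}-1+2g_b\big)\Big].
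\end{equation}
With $E_0$ its eigenvalue, $\Lop=\psi^{-1}(H-E_0)\psi$ equals $H_0+W$, where
\begin{equation}
Wf=\sum_b\frac{J_b}2\big(e^{-2g_b}-1\big)f_b .
\end{equation}
Let $\langle\cdot\rangle$ be the average with weight $\psi^2$. Because $\psi^2e^{-2g_b}=\psi\,\Theta_b\psi$ is invariant under $\Theta_b$,
\begin{equation}\label{eq:dir}
\langle f\Lop f'\rangle=\sum_b\frac{J_b}2\langle e^{-2g_b}f_bf'_b\rangle .
\end{equation}
Thus $\Lop\ge0$, and it annihilates only the constants, since every droplet has a boundary bond with $J_b>0$. Hence $\psi$ is the unique ground state.

\subsection{Convergence}
All objects below are power series in $h$. Their coefficient of order $j$ involves only sets with at most $j+2\max_{X\in\D}|X|$ sites. Fix $k$ and work modulo $h^{k+1}$. Replace each norm by the sum over $j$ of $\rho^j$ times the norm of the $j$-th coefficient, where $\rho$ is a small constant.

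We allow complex couplings within $c/k$ of an admissible $J$ in the norm $\|\cdot\|$, and complex $\omega$ within $c$ of $[0,E_c]$. This changes $\eps(X)$ by at most $c|X|/k$. For small $c$, every nonempty set that occurs therefore satisfies
\begin{equation}\label{eq:denom}
\begin{gathered}
|\eps(X)|\ge c,\qquad\sum_{b\in\partial X}|J_b|\le4|\eps(X)|,\\
|\eps(X)-\omega|\ge c|\eps(X)|\quad\text{if }X\notin\D .
\end{gathered}
\end{equation}
The estimates below use only these bounds and $\|J\|\le C$, so their constants do not depend on $k$. For admissible $J$, the bounds hold for all sets, and the full series converge for $h\le\rho$. Note that Eq.~\eqref{eq:denom} implies $\sum_b|J_b||f_b|\le4|H_0f|$.

Let $\tn g=\sup_i\sum_{X\ni i}|\eps(X)g(X)|$, so that $|g_b|\le C\tn g$. A site in the symmetric difference of $n$ sets lies in one of them. We sum first over the other $n-1$ sets, then over $b$, and finally over that set. This gives
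\begin{equation}
\tn{H_0^{-1}\textstyle\sum_bJ_bg^1_b\cdots g^n_b}\le4nC^{n-1}\prod_{l=1}^n\tn{g^l}.
\end{equation}
The source term in Eq.~\eqref{eq:KT} has norm $\rho/2$, and the other terms are at least quadratic. For small $\rho$, the right-hand side is thus a contraction of the ball $\tn g\le\rho$. For its fixed point,
\begin{equation}\label{eq:W}
|Wf|\le C\rho\,|H_0f| .
\end{equation}

Hence $S=(1+WH_0^{-1})^{-1}$ is bounded. Let $\Pi$ extract the constant term of a function. For any $f$, the function $p=H_0^{-1}Sf$ solves $\Lop p=f-\Pi Sf$. Since $\langle\Lop p\rangle=0$, we find $\langle f\rangle=\Pi Sf$. By Eq.~\eqref{eq:dir},
\begin{equation}\label{eq:cov}
\operatorname{Cov}(\tau_X,f)=\sum_{b\in\partial X}\frac{J_b}2\,\Pi S\big(e^{-2g_b}\tau_Xp_b\big).
\end{equation}
For complex couplings, we take this as the definition. Each bond lies in $\partial X$ for at most $C$ droplets $X\in\D$, so
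\begin{equation}\label{eq:covsum}
\sum_{X\in\D}|\operatorname{Cov}(\tau_X,f)|\le C|H_0p|\le C|f| .
\end{equation}

\subsection{Proof of Proposition~\ref{prop}}
Let $P$ project on the span of the $\tau_X$ with $X\in\D$, which we identify with $\ell^2(\D)$. Let $Q$ project on the other nonconstant $\tau_X$, and set $R_Q=(H_0-\omega)^{-1}Q$. Define
\begin{equation}
\begin{gathered}
U=(1+R_QW)^{-1}P,\qquad M=(H_0-\omega)P+PWU,\\
\Gamma_{XY}=\operatorname{Cov}(\tau_X,U\tau_Y),\qquad F=M\Gamma^{-1}.
\end{gathered}
\end{equation}
By Eqs.~\eqref{eq:denom} and~\eqref{eq:W}, the Neumann series for $U$ converges in the norm $|H_0\cdot|$, and $\|M\|_1\le C$. By Eq.~\eqref{eq:covsum}, $\|\Gamma\|_1\le C$. Since $\Gamma=1$ at $h=0$, reducing $\rho$ gives $\|\Gamma-1\|_1\le\frac12$. Thus $F$ has the form~\eqref{eq:F}, with $\|F_k\|_1\le C\rho^{-k}$ on the whole complex domain. Cauchy's estimates give the derivative bounds in (a), the factor $k/c$ being absorbed in $C^k$.

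We now take admissible $J$ and real $\omega$, and work modulo constant functions. By construction, $(\Lop-\omega)Uv=Mv$. Conversely, $(\Lop-\omega)f=0$ implies $f=UPf$ and $MPf=0$. If $\omega$ is not an excitation energy, $M$ is therefore invertible and $(\Lop-\omega)^{-1}P=UM^{-1}$. Since $G_{XY}=\operatorname{Cov}(\tau_X,(\Lop-\omega)^{-1}\tau_Y)$, we obtain $G=\Gamma M^{-1}$. Hence $F=G^{-1}$ is symmetric, and by continuity it is symmetric for all $\omega$ in $[0,E_c]$. Flipping all the $\tau_i$ maps $h$ to $-h$ and $\tau_X$ to $(-1)^{|X|}\tau_X$. If $\D$ contains only single sites, $M$, $\Gamma$, and $F$ are thus even in $h$. This proves (a).

For (b), iterate the equations above to write $F_k$ as a sum of terms. In each term, every new factor is attached through a bond that touches a set already present. At order $k$, at most $Ck$ such bonds and $Ck$ droplets of $\D$ occur. All the sets involved thus lie within $Ckr$ of $\mathbf x_X$, and the denominators contain only bonds that touch them.

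For (c), let $f_\mu$ be the eigenfunction of $\Lop$ that represents $|\mu\rangle$. Then $\varphi_\mu=\Gamma Pf_\mu$, and the map $f\mapsto\Gamma Pf$ is a bijection from the eigenspace onto the kernel of $F(\omega_\mu)$. Away from the poles, $U\Gamma^{-1}v=(\Lop-\omega)^{-1}Fv$, so
\begin{equation}
\operatorname{Var}(U\Gamma^{-1}v)=v^TFG'Fv=-v^TF'v .
\end{equation}
By continuity, the outer equality also holds at $\omega_\mu$. For $v=\varphi_\mu$, it gives $-\varphi_\mu^TF'\varphi_\mu=1$, whence $\|\varphi_\mu\|^2=1+O(\lambda)$. The matrix $\sum_\mu\varphi_\mu\varphi_\mu^T$ is the covariance matrix of the $\tau_X$. It is bounded by Eq.~\eqref{eq:covsum}, which proves Eq.~\eqref{eq:bessel}.

For (d), write $\eps_i=\eps(\{i\})$ and $\eps_{ij}=\eps_i+\eps_j-J_{ij}$, and let subscripts $1$ and $2$ denote orders in $h$. Equation~\eqref{eq:KT} gives
\begin{equation*}
g_1=\sum_i\frac{\tau_i}{2\eps_i},\qquad g_2=\sum_{i<j}\frac{J_{ij}\tau_i\tau_j}{4\eps_i\eps_j\eps_{ij}} .
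\end{equation*}
Moreover, $W_1f=-\sum_bJ_bg_{1,b}f_b$ and $W_2f=\sum_bJ_b(g_{1,b}^2-g_{2,b})f_b$. For $j\ne i$, the coefficient of $\tau_j$ in $M_2\tau_i=P(W_2-W_1R_QW_1)\tau_i$ is
\begin{equation}
\frac{J_{ij}}{4\eps_i\eps_j}\left[2-\frac{2\eps_i-J_{ij}}{\eps_{ij}}-\frac{2\eps_i-J_{ij}}{\eps_{ij}-\omega}\right].
\end{equation}
At $\eps_i=\eps_j=\omega$, this equals $-J_{ij}/[4\omega(\omega-J_{ij})]$. The denominators are bounded below because $\{i,j\}\notin\D$, so shifts of order $h^2$ change it by $O(h^2J_{ij})$. Finally, $F_2=M_2-\operatorname{diag}(\eps_i-\omega)\Gamma_2$, and the last term is $O(h^2)$. This proves Eq.~\eqref{eq:hop}.

\section{Wegner estimate by dilation}\label{app:weg}
We integrate by parts along a vector field in the space of disorder variables, as in Ref.~\cite{wegner}. Moving a single atom has no definite effect on $F$, but a dilation weakens all nearby bonds at once.

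Let $B\subset B(\mathbf y,R)$, with $R$ large. Let $\mathbf v(\mathbf x)$ be a field with Lipschitz constant $C$ that equals $\mathbf x-\mathbf y$ within $2R$ of $\mathbf y$ and vanishes beyond $4R$. Set $\partial=\sum_i\mathbf v(\mathbf x_i)\cdot\nabla_{\mathbf u_i}$. For all bonds, $|\partial J_b|\le CJ_b$. If both ends lie within $2R$ of $\mathbf y$, then $|\mathbf u_i|\le\frac14$ implies
\begin{equation}
\partial J_{ij}=-6J_{ij}\frac{(\mathbf r_i-\mathbf r_j)\cdot(\mathbf x_i-\mathbf x_j)}{|\mathbf r_i-\mathbf r_j|^2}\le-J_{ij}.
\end{equation}
Hence $\partial\eps(X)\le-\eps(X)+CR^{-4}$ for $X\in B$. By Proposition~\ref{prop}(a), $c\le-\partial F_B\le C$ as matrices, for small $h$.

Let $A_B=F_B/\sigma$, and let $\mathcal N_B(\eta)$ count its eigenvalues in $[-\eta,\eta]$. For smooth $f$, integration by parts gives
\begin{equation}\label{eq:ibp}
\Ex\operatorname{Tr}[f'(A_B)(-\partial F_B)]=\Ex[\Xi\operatorname{Tr}f(A_B)],
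\end{equation}
where $\Xi=\sum_i\mathbf v(\mathbf x_i)\cdot(\nabla\log\varrho)(\mathbf u_i/\sigma)$. This is a sum of at most $CR^2$ independent centered terms, each of variance at most $CR^2$. Thus $\Ex\,\Xi^2\le CR^4$. We use Eq.~\eqref{eq:ibp} twice.

First, take $f$ increasing, with $f'\ge1$ on $[-\eta,\eta]$ and $|f|\le2\eta$. Since $|B|\le CR^2$,
\begin{equation}\label{eq:weg1}
\Ex\,\mathcal N_B(\eta)\le C\eta R^4 .
\end{equation}
This just fails to beat the tails in Eq.~\eqref{eq:trunc}, so we improve it.

Let $\eta_0=R^{-2}$. Cut $B$ into squares of side $\ell=R^{6/7}$, and delete the droplets within $r=R^{4/7}$ of their edges. This removes at most $CR^2r/\ell=CR^{12/7}$ rows and columns. By Eq.~\eqref{eq:trunc} at scale $r$, what remains is block diagonal up to an error $2r^{-s}\le2\eta_0$. We apply interlacing, Weyl's inequality, and Eq.~\eqref{eq:weg1} on each block:
\begin{equation}\label{eq:weg2}
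\Ex\,\mathcal N_B(\eta_0)\le C\frac{R^2}{\ell^2}\eta_0\ell^4+CR^{12/7}\le CR^{12/7}.
\end{equation}

Second, for $\eta\le\eta_0/4$, take $f$ supported in $[-\eta_0,\eta_0]$, with $|f|\le2\eta$, $f'\ge1$ on $[-\eta,\eta]$, and $f'\ge-C\eta/\eta_0$ everywhere. Equation~\eqref{eq:ibp} gives
\begin{equation*}
c\,\Ex\,\mathcal N_B(\eta)\le C\frac\eta{\eta_0}\Ex\,\mathcal N_B(\eta_0)+2\eta\,\Ex\big[|\Xi|\,\mathcal N_B(\eta_0)\big].
\end{equation*}
By Eq.~\eqref{eq:weg2}, the first term is at most $C\eta R^{26/7}$. For the second, we use the Cauchy--Schwarz inequality and $\mathcal N_B^2\le CR^2\mathcal N_B$. It is at most $C\eta R^2(R^{2+12/7})^{1/2}=C\eta R^{27/7}$. This proves Lemma~\ref{lem:weg}.

\end{document}
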